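\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\su}{{\mathfrak{su}}}
\newcommand{\so}{{\mathfrak{so}}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cQ}{{\cal Q}}

\begin{document}
\title{{\bf Global hyper-Lie Poisson structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
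\maketitle

\begin{abstract}
We construct a hyper-Lie Poisson structure, in the sense of Xu, for every compact Lie algebra $\g$. It is defined on the whole of $\g\times\g\times\g$. Every point lies on a hyperk\"ahler leaf, and all the adjoint orbits of Kronheimer, Biquard and Kovalev occur as leaves. On an open set of full measure the structure is smooth and its leaves are complete. For non-abelian $\g$ no structure can be smooth everywhere. The construction continues solutions of Nahm's equations through their poles, and it yields a hyperk\"ahler reduction at every level of a moment map. We also extend Xu's rational formula from $\su(2)$ to all compact semi-simple Lie algebras.
\end{abstract}

\section{Introduction}

Hyperk\"ahler manifolds share much of the apparatus of symplectic geometry, notably moment maps and reduction \cite{HKLR}. The analogy is less complete for the target of the moment map. In the symplectic case this is the Poisson manifold $\g^*$. Each of its points lies on a symplectic leaf, and these leaves make reduction possible at an arbitrary level. In the hyperk\"ahler case, for a compact group $G$, the target is $M=L(\g,\su(2))\cong\g\times\g\times\g$. Kronheimer \cite{Kr1} \cite{Kr2}, Biquard \cite{Biq} and Kovalev \cite{Kov} identified the adjoint orbits of $\g^\C$ with hyperk\"ahler moduli spaces of solutions to Nahm's equations on a half-line. Taking initial values places these spaces inside $M$. For non-abelian $\g$, however, their union $S$ has measure zero.

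Xu \cite{Xu} proposed that they should be leaves of a {\em hyper-Lie Poisson structure}: three Poisson tensors on $M$, determined by one function $A$ with values in $S^2(\g)$, whose common leaves are hypersymplectic, that is, pseudo-hyperk\"ahler. For $\g=\su(2)$ he found a rational function $A$ on the complement of a cubic hypersurface. He extended it to $S$, smoothly along each leaf, and recovered the orbits of ${\mathfrak{sl}}(2,\C)$. He left the general case open, and it was raised again by Ni and Qi \cite{NQ}:

\begin{quote}
{\bf Problem.} Does every compact semi-simple Lie algebra admit a hyper-Lie Poisson structure having the hyperk\"ahler adjoint orbits among its leaves?
\end{quote}

The closest results in higher rank come from twistor theory. Santa-Cruz \cite{SC} constructed pseudo-hyperk\"ahler metrics on spaces of regular triples with a fixed spectral curve. Bielawski and Foscolo \cite{BF} proved that these spaces always have a positive definite component, which they used to define quotients at more general levels. They also showed that indefinite components occur for $\su(3)$. The metrics are in general incomplete, and non-regular triples lie on none of these spaces.

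We solve the problem without removing any part of $M$ and without allowing indefinite leaves. Our main result, stated fully as Theorem \ref{thm:main}, is the following.

\begin{quote}
{\bf Theorem.} {\em For every compact Lie algebra $\g$, the whole space $M$ is partitioned into the hyperk\"ahler leaves of a hyper-Lie Poisson structure. The manifolds of Kronheimer, Biquard and Kovalev are leaves. On an open set of full measure the structure is smooth and all its leaves are complete.}
\end{quote}

Outside that open set the structure is smooth along each leaf, as Xu's is on $S$. Some such loss is unavoidable: for non-abelian $\g$, no hyper-Lie Poisson structure is differentiable at the origin (Theorem \ref{thm:nogo}). The theorem is new even for $\su(2)$. There our function is continuous on all of $M$, and it agrees with Xu's on $S$.

The idea is to follow Nahm's flow from an arbitrary point of $M$. If the trajectory exists for all time, the point lies in $S$. Otherwise it runs into a simple pole, whose residue spans a copy of $\su(2)$. The component of the trajectory along the centralizer of the residue has a limit. From this limit we restart the flow, now in the smaller Lie algebra. After finitely many steps we obtain a broken trajectory on $[0,\infty)$, and $A$ is the minimum of a quadratic energy along it.

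The building blocks are known. Moduli spaces with a prescribed pole were studied by Dancer \cite{Dan} and, for general groups, by Bielawski \cite{Bi1} \cite{Bi3}. The continuation of Nahm data in a smaller algebra beyond a pole is familiar from monopoles \cite{HM} and from the boundary conditions of Gaiotto and Witten \cite{GW}. What we add is that, when the flow itself selects the poles, the resulting spaces fill $M$ exactly once. The theory on the half-line is quoted, not reproved.

Section 2 contains the definitions, the obstruction to smoothness, and reduction along a leaf. Section 3 extends Xu's rational function to every semi-simple $\g$. Section 4 treats the moduli spaces. Section 5 proves the main theorem and applies it to Xu's question on reduction at a general level.

\section{Hyper-Lie Poisson structures and their leaves}

Let $G$ be a compact connected Lie group, with an invariant inner product on $\g$. We identify $S^2(\g)$ with the symmetric endomorphisms of $\g$. Fixing a frame of $\su(2)$, we write $M=\g\otimes\R^3$, so that changes of oriented frame become the action of $SO(3)$. Points of $M$ are written $x=(x_1,x_2,x_3)=(a,b,c)$, and $l^i_\xi(x)=\la\xi,x_i\ra$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

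An $SO(3)$-invariant function $A$ with values in $S^2(\g)$ defines three bivector fields $\pi_i$ by
\begin{equation}\label{eq:brackets}
\begin{gathered}
\{l^i_\xi,l^m_\eta\}_i=l^m_{[\xi,\eta]}\quad(m=1,2,3),\\
\{l^j_\xi,l^j_\eta\}_i=\{l^k_\xi,l^k_\eta\}_i=-l^i_{[\xi,\eta]},\qquad
\{l^j_\xi,l^k_\eta\}_i=A_{\xi,\eta}.
\end{gathered}
\end{equation}
The map $pr_{12}(a,b,c)=a+\ii b$ sends $\pi_1$ to the Lie-Poisson tensor of the real Lie algebra $\g^\C$. A smooth $A$ on an open set is a {\em hyper-Lie Poisson structure} if the $\pi_i$ are Poisson, have the same leaves, and make each leaf hypersymplectic.

We use the following facts from \cite[Theorems 3.3 and 3.7, Lemma 3.8]{Xu}. Suppose that $A$ is smooth and $\pi_1$ is Poisson. Then $A$ is $G$-equivariant. It is a hyper-Lie Poisson structure if and only if the system
\begin{equation}\label{eq:system}
Au_i+[u_j,x_k]-[u_k,x_j]=[\xi,x_i]\quad(i=1,2,3),\qquad \sum_i[x_i,u_i]=A\xi
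\end{equation}
has a solution $(u_1,u_2,u_3)$ for every $x$ and $\xi$. This system is covariant under $SO(3)$.

On a hyperk\"ahler manifold $(Y,g,I_1,I_2,I_3)$ we put $\{f,h\}_i=g(I_i\nabla f,\nabla h)$. A {\em moment map} for an action of $G$ preserving this structure is an equivariant map $\mu:Y\to M$ with $\nabla\la\xi,\mu_i\ra=I_i\hat\xi$, where $\hat\xi$ is the generating vector field. Our metric is the negative of the one in \cite{Xu}.

\begin{defi}\label{def:global}
A {\em leaf} is a connected hyperk\"ahler $G$-manifold whose moment map is an injective immersion. We identify it with its image in $M$. A {\em global hyper-Lie Poisson structure} is a partition of $M$ into leaves for which the function $A_{\xi,\eta}=g(\hat\xi,\hat\eta)$ is $SO(3)$-invariant.
\end{defi}

\begin{lem}\label{lem:leaf}
For such a partition, $A$ is $G$-equivariant and (\ref{eq:system}) is solvable everywhere. Each $\pi_i$ is tangent to every leaf, and restricts to the Poisson tensor of its $i$-th K\"ahler form. On an open union of leaves where $A$ is smooth, $A$ is a hyper-Lie Poisson structure in Xu's sense, with the given leaves.
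\end{lem}
\pf The function $A$ is equivariant because $G$ acts by isometries. Equivariance of $\mu$ gives $g(I_i\hat\xi,\hat\eta)=\la\mu_i,[\xi,\eta]\ra$. By the quaternion relations, the brackets $g(I_iI_m\hat\xi,I_{m'}\hat\eta)$ of the components of $\mu$ are therefore those in (\ref{eq:brackets}).

Since $\mu$ is an immersion, the gradients $I_i\hat u$ span each tangent space. Hence $\hat\xi=\sum I_i\hat u_i$ for some $u_i$. Pairing this equation with $I_i\hat\eta$ and with $\hat\eta$ gives (\ref{eq:system}).

Where $A$ is smooth, the Jacobi identity can be checked on the leaves. Each symplectic leaf of $\pi_i$ is then a disjoint union of our leaves. These are open in it, so there is only one. \qed

Definition \ref{def:global} requires smoothness only along the leaves. The next result shows that smoothness on $M$ cannot be required, even if indefinite leaves are allowed.

\begin{thm}\label{thm:nogo}
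Let $A$ be an equivariant function on a $G$-invariant open subset of $M$ on which (\ref{eq:system}) is solvable. Then $A$ is not differentiable at any point $(a_0,0,0)$ with $a_0$ a singular element of $\g$. In particular, if $\g$ is non-abelian, there is no smooth hyper-Lie Poisson structure on $M$. If moreover $\g$ has rank at least two, there is none on $M-\{0\}$.
\end{thm}
\pf At $(a,0,0)$ the system contains the equations $Au_1=[\xi,a]$ and $A\xi=[a,u_1]$. By equivariance $A$ commutes with $\ad a$, so $A^2=-(\ad a)^2$.

Choose a Cartan subalgebra $\mathfrak t$ containing $a_0$ and a root $\alpha$ vanishing at $a_0$. For $a\in\mathfrak t$ the symmetric map $A(a,0,0)$ commutes with the maximal torus. It therefore acts on the real root plane of $\alpha$ as a scalar $\lambda(a)$, and $|\lambda(a)|=|\alpha(a)|$. Equivariance also makes $\lambda$ invariant under the reflection in $\alpha$. Take $h\neq0$ in $\mathfrak t$ orthogonal to $\ker\alpha$. Then $\lambda(a_0+sh)$ is an even function of $s$ with modulus $|s\,\alpha(h)|$, so it is not differentiable at $s=0$. \qed

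The induction in Section 5 rests on the following form of the shifting trick. The group in it may be disconnected.

\begin{pro}\label{pro:reduction}
Let $K$ be a compact group. Suppose that its identity component has a global hyper-Lie Poisson structure, with function $A^{\mathfrak k}$, whose leaves $K$ permutes by hyperk\"ahler isomorphisms. Let $G\times K$ act on a hyperk\"ahler manifold $Y$ with moment map $(\mu,-\nu)$, and let $K$ act freely.

Then, as $L$ runs through the leaves in ${\mathfrak k}\otimes\R^3$, the sets $Q=\nu^{-1}(KL)/K$ partition $Y/K$ into injectively immersed hyperk\"ahler manifolds. Each $Q$ is complete if $Y$ and $L$ are. The group $G$ acts on $Q$ with moment map $\mu$, and
\begin{equation}\label{eq:schur}
|\hat\xi|_Q^2=\min_{\eta\in\mathfrak k}\Big(|\hat\xi+\hat\eta|_Y^2+A^{\mathfrak k}_{\eta,\eta}(\nu)\Big).
\end{equation}
\end{pro}
\pf The set $KL$ is a finite disjoint union of leaves. The diagonal action of $K$ on $Y\times KL$ is free, with moment map $(y,z)\mapsto z-\nu(y)$. The zero set is thus a closed submanifold, and it projects onto $\nu^{-1}(KL)$ by an injective immersion. So $Q$ is the hyperk\"ahler quotient of $Y\times KL$ by $K$, in the sense of \cite{HKLR}. A closed submanifold of a complete manifold is complete, and so is its quotient by $K$. Formula (\ref{eq:schur}) is the definition of the quotient metric, applied to the vector $(\hat\xi,0)$. \qed

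\section{A rational structure}

In this section $\g$ is semi-simple. We show that Xu's explicit function exists in every rank. Its leaves lie in the spaces of triples with fixed spectral curve studied in \cite{SC} \cite{BF}. Our proof follows Xu's criterion and does not use twistor theory.

Let $\Phi(a,b,c)=\la a,[b,c]\ra$, and let
\[
X=\nabla\Phi=([b,c],[c,a],[a,b]).
\]
For $\zeta\in\C^3$ put $x_\zeta=\sum\zeta_ix_i$, and extend all products complex bilinearly. Let $p$ run through a set of real homogeneous generators of the invariant polynomials on $\g$. For null vectors $\zeta\ne0$, meaning that $\zeta\cdot\zeta=0$, define
\[
f_{p,\zeta}(x)=p(x_\zeta),\qquad q_{p,\zeta}(x)=(\nabla p)(x_\zeta).
\]
Let $\cQ$ be the complex span of the maps $q_{p,\zeta}:M\to\g^\C$. Polynomials of degree $d$ on the null cone form a space of dimension $2d+1$. Hence $\dim\cQ\le\sum_p(2\deg p-1)=\dim\g$. Let $M_o$ be the set of $x$ at which evaluation $\cQ\to\g^\C$ is onto, and hence bijective.

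This Zariski open set is not empty. Let $x$ be the standard basis of a principal $\su(2)$. For null $\zeta$ the element $x_\zeta$ is principal nilpotent, and the vectors $q_{p,\zeta}(x)$ form a basis of its centralizer \cite{Kos}. The image of $\cQ$ is thus an $\su(2)$-submodule of $\g^\C$ containing all highest weight vectors, so it is $\g^\C$.

On $M_o$ we define an endomorphism $R(x)$ by
\begin{equation}\label{eq:R}
R(x)\,q(x)=dq_x(X),\qquad q\in\cQ.
\end{equation}
It is real, rational, $G$-equivariant and $SO(3)$-invariant. For $\su(2)$ the definition reads $Ra=[b,c]$, $Rb=[c,a]$, $Rc=[a,b]$, which characterizes Xu's function.

\begin{thm}\label{thm:rational}
The function $R$ is a hyper-Lie Poisson structure on $M_o$. It is the only one for which all the functions $f_{p,\zeta}$ are Casimirs.
\end{thm}
\pf Write $q=q_{p,\zeta}$, so that $[x_\zeta,q]=0$. If $n\in\C^3$ satisfies $n\times\zeta=\zeta$, then $X_\zeta=[x_n,x_\zeta]$. By equivariance of $\nabla p$,
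\begin{equation}\label{eq:Rq}
Rq=[x_n,q].
\end{equation}

(1) {\em Symmetry.} Let $q'=q_{p',\zeta'}$, with $\zeta'$ not proportional to $\zeta$. The vector $n=-\zeta\times\zeta'/(\zeta\cdot\zeta')$ satisfies $n\times\zeta=\zeta$ and $n\times\zeta'=-\zeta'$. Hence
\[
\la Rq,q'\ra=\la[x_n,q],q'\ra=\la q,-[x_n,q']\ra=\la q,Rq'\ra .
\]
By continuity this holds for all $\zeta,\zeta'$, so $R$ is symmetric.

(2) {\em Casimirs.} By (\ref{eq:brackets}), the hamiltonian vector fields of linear functions for the three $\pi_i$ are spanned by $[\xi,x]$ and by
\[
Y^e_\xi=R\xi\otimes e+e\times[\xi,x],\qquad e\in\R^3,\ \xi\in\g.
\]
The fields $[\xi,x]$ kill $f_{p,\zeta}$, and
\begin{equation}\label{eq:casimir}
df_{p,\zeta}(Y^e_\xi)=\big\la(\zeta\cdot e)Rq+[x_{\zeta\times e},q],\,\xi\big\ra .
\end{equation}
The vector $(\zeta\cdot e)n+\zeta\times e$ has zero cross product with $\zeta$, so it is a multiple of $\zeta$. By (\ref{eq:Rq}), the expression (\ref{eq:casimir}) vanishes. Conversely, its vanishing determines $Rq$, which proves uniqueness.

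(3) {\em The Jacobi identity.} The trivector $[\pi_1,\pi_1]$ is killed by each $df_{p,\zeta}$. It also vanishes on triples of covectors $dl^1_\xi,dl^2_\eta$, whose brackets are those of $\g^\C$. These covectors and the $df_{p,\zeta}$ together span the cotangent space. Indeed, a vector annihilated by all of them has the form $(0,0,v)$ with $\zeta_3\la q_{p,\zeta},v\ra=0$ for all $p$ and $\zeta$, and on $M_o$ this forces $v=0$. Thus $\pi_1$ is Poisson.

(4) {\em The linear system.} For $\zeta=(0,1,\ii)$ we may take $n=(\ii,0,0)$. Then $Rq=\ii[a,q]$ and $[b+\ii c,q]=0$. Substitution shows that $(\ii q,0,0)$ solves (\ref{eq:system}) for $\xi=q$. By $SO(3)$-covariance the system is solvable for every $\xi=q_{p,\zeta}$. These vectors span $\g^\C$, and taking real parts gives a solution for every $\xi\in\g$. \qed

\section{Moduli spaces of solutions to Nahm's equations}

We return to an arbitrary compact $\g$. The {\em trajectory} of $x\in M$ is the maximal solution of
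\begin{equation}\label{eq:nahm}
\dot T=-X(T),\qquad T(0)=x,
\end{equation}
on an interval $[0,\ell(x))$. We put $S=\{x:\ell(x)=\infty\}$. An {\em $\su(2)$-triple} is a point $\sigma\in M$, possibly zero, with $[\sigma_j,\sigma_k]=\sigma_i$.

Trajectories are the solutions with $T_0=0$ of the gauged equations
\begin{equation}\label{eq:gauged}
\dot T_i+[T_0,T_i]+[T_j,T_k]=0
\end{equation}
for a path $T$ in $\g\otimes{\mathbb H}$. A path $\gamma$ in $G$ acts by $T_0\mapsto\Ad_\gamma T_0-\dot\gamma\gamma^{-1}$ and $T_i\mapsto\Ad_\gamma T_i$. The infinitesimal action of a path $u$ in $\g$ is
\[
D_Tu=(-\dot u+[u,T_0],\,[u,T_1],\,[u,T_2],\,[u,T_3]).
\]
We call $\int|D_Tu|^2$ the {\em energy} of $u$. The operators $I_1,I_2,I_3$ are left multiplication by the imaginary quaternions.

We first recall the theory on the half-line, in our sign conventions. It is due to Kronheimer, Biquard and Kovalev \cite{Kr1} \cite{Kr2} \cite{Biq} \cite{Kov}; see also \cite[Section 2]{Bi2} and \cite[Sections 2 and 3.1]{DKR}.

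\begin{thm}\label{thm:KBK}
Let $\g$ be semi-simple.
\begin{enumerate}
\item The trajectory of every $x\in S$ has the form $\tau+\sigma/(1+t)+O(t^{-1-\epsilon})$ for some $\epsilon>0$. Here $\tau$ is a commuting triple, and $\sigma$ is an $\su(2)$-triple commuting with $\tau$.
\item For each such pair, the solutions of (\ref{eq:gauged}) with these asymptotics, modulo gauge transformations with $\gamma(0)=1$, form a connected hyperk\"ahler manifold $\cM(\tau,\sigma)$. Its tangent vectors are represented by $L^2$ solutions $v$ of the linearized equations with $D_T^*v=0$, and its metric is the $L^2$ metric.
\item The group $G$ acts on $\cM(\tau,\sigma)$ through $\gamma(0)$, with moment map $(T_1,T_2,T_3)(0)$. This map is a bijection onto the set of $x\in S$ whose asymptotic pair is conjugate to $(\tau,\sigma)$.
\item If $\tau_1,\tau_2$ have the same common centralizer as $\tau$, then $pr_{12}$ maps $\cM(\tau,\sigma)$ diffeomorphically onto the adjoint orbit of $\tau_1+\ii\tau_2+\sigma_1+\ii\sigma_2$. Every adjoint orbit of $\g^\C$ arises in this way.
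\end{enumerate}
\end{thm}

The central component of a trajectory is constant. Hence, for general $\g$, every trajectory in $S$ converges, and $S$ is partitioned into translates of the spaces $\cM(\tau,\sigma)$ of $[\g,\g]$.

\begin{lem}\label{lem:halfline}
Each $\cM(\tau,\sigma)$ is a leaf. At $x\in S$, the number $A_{\xi,\xi}=|\hat\xi|^2$ is the least energy of a path $u$ on $[0,\infty)$ with $u(0)=\xi$. The minimizer is the unique bounded solution of
\begin{equation}\label{eq:laplace}
\ddot u=-\sum_i[T_i,[T_i,u]],\qquad u(0)=\xi,
\end{equation}
and $A\xi=-\dot u(0)$.
\end{lem}
\pf A minimizer exists by orthogonal projection in Hilbert space. It satisfies (\ref{eq:laplace}), which is the equation $D_T^*D_Tu=0$.

Every solution satisfies $(|u|^2)''=2|D_Tu|^2$. If its energy is finite, then $|u|^2=o(t)$, so this convex function is non-increasing. If $u$ is bounded, then $(|u|^2)'$ increases to $0$, so the energy is finite and equals $-\la u(0),\dot u(0)\ra$. Thus boundedness and finite energy are equivalent for solutions, and such a solution is determined by $u(0)$. The Wronskian of two of them is constant and square integrable, hence zero. So the map $\xi\mapsto-\dot u(0)$ is symmetric.

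The vector $\hat\xi$ is represented by some $D_Tu\in L^2$ with $u(0)=\xi$ and $D_T^*D_Tu=0$. This gives the formulas for $A$.

Finally, let $v$ represent a tangent vector with $v_i(0)=0$ for $i=1,2,3$, in the gauge $T_0=0$. Put $u=-\int_0^tv_0$. Then $v-D_Tu$ solves the linearization of (\ref{eq:nahm}) with initial value zero, so $v=D_Tu$. Now $u$ is a finite energy solution of (\ref{eq:laplace}) with $u(0)=0$, whence $v=0$. The moment map is therefore an immersion. \qed

We turn to trajectories that blow up. Poles are usually imposed as a boundary condition, whereas we need to know that nothing else can happen. The logarithmic change of variable below is Kronheimer's \cite{Kr2}.

\begin{lem}\label{lem:pole}
If $\ell=\ell(x)<\infty$, there is a non-zero $\su(2)$-triple $\sigma(x)$ such that
\[
T(t)=\frac{\sigma(x)}{t-\ell}+O\big((\ell-t)^{-1/4}\big).
\]
If $\z$ is the centralizer of $\sigma(x)$, the orthogonal projection of $T(t)$ to $\z\otimes\R^3$ has a limit $\nu(x)$ as $t\to\ell$.
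\end{lem}
\pf Embed $\g$ in a unitary Lie algebra. Along a trajectory, $a+\ii b$ and $b+\ii c$ evolve by conjugation, so the sum $\rho$ of their spectral radii is constant. The function $|X|^{1/2}+\rho$ is continuous and positively homogeneous of degree one. It vanishes only at the origin, since $X=0$ makes both matrices normal. Consequently $|T|^4\le C(1+|X(T)|^2)$.

The function $F=|T|^2$ satisfies $\dot F=-6\Phi$ and $\ddot F=6|X|^2$. Being convex and unbounded, it increases to infinity near $\ell$. There $\ddot F\ge cF^2$ for some $c>0$. Multiplying by $\dot F$ and integrating, we get $\dot F^2\ge c'F^3$ near $\ell$. A second integration gives $F\le C(\ell-t)^{-2}$.

Put $V=(t-\ell)T$ and $s=-\log(\ell-t)$. Then $V$ is bounded, and
\[
dV/ds=X(V)-V=\nabla\psi(V),\qquad \psi=\Phi-\tfrac12|\cdot|^2 .
\]
The critical points of $\psi$ are the $\su(2)$-triples. The Hessian at $\sigma$ is $\sum_i\ad\sigma_i\otimes(e_i\times\cdot)-1$, where $e_1,e_2,e_3$ is the standard basis of $\R^3$. Decompose $\g^\C$ under $\sigma$ into irreducible modules $W_J$ of spin $J$. The module $W_J\otimes\C^3$ has a summand of spin $J+1$, one of spin $J$ if $J>0$, and one of spin $J-1$ if $J\ge1$. Comparison of Casimir operators shows that the Hessian acts on them by
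\[
-J-1,\qquad 0,\qquad J
\]
respectively. Its kernel is therefore the tangent space to $G\sigma$, and its other eigenvalues have modulus at least $1$.

It follows that $|\nabla\psi|^2\ge\frac32|\psi-\psi(\sigma)|$ near $G\sigma$. The bounded gradient trajectory $V$ accumulates at a critical point. By the usual {\L}ojasiewicz argument, this inequality makes it converge to a critical point $\sigma$, with $|V-\sigma|=O(e^{-3s/4})$. This is the stated estimate. If $\sigma$ were zero, $\dot T$ would be integrable and $T$ would be bounded, which is impossible.

Write $T=\sigma/(t-\ell)+v$. Since $[\sigma_i,\g]$ is orthogonal to $\z$, the $\z$-component of $\dot T_i$ is that of $-[v_j,v_k]$. This is integrable, so the limit $\nu(x)$ exists. \qed

Fix $\ell<\infty$ and a non-zero $\su(2)$-triple $\sigma$. Let $Z\subset G$ be its centralizer, with Lie algebra $\z$. Put $P_0=0$ and $P_i=\sigma_i/(t-\ell)$. Let $\cN=\cN(\ell,\sigma)$ be the set of weak solutions of (\ref{eq:gauged}) in the affine space $P+L^2([0,\ell],\g\otimes{\mathbb H})$. Define
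\[
\cK=\{\gamma\in H^1([0,\ell],G):\gamma(\ell)\in Z\},\qquad
\cK_0=\{\gamma\in\cK:\gamma(0)=\gamma(\ell)=1\},
\]
and let $E$ and $E_0$ be their Lie algebras. By Hardy's inequality, $\cK$ acts smoothly on $P+L^2$. The same inequality shows that a path $u\in H^1$ has finite energy exactly when $u\in E$.

The manifold in the next proposition, and its completeness, are due to Bielawski \cite{Bi1}, \cite[Appendix A]{Bi3}. We include the construction because we need the precise action of $Z$.

\begin{pro}\label{pro:N}
\begin{enumerate}
\item The space $N=\cN/\cK_0$ is a complete hyperk\"ahler manifold.
\item The group $G\times Z=\cK/\cK_0$ acts on $N$, and $Z$ acts freely. The moment map is $(\mu,-\nu)$, where $\mu_i=T_i(0)$ and $\nu_i$ is the limit at $\ell$ of the $\z$-component of $T_i$. For $\xi\in\g$ and $\eta\in\z$,
\begin{equation}\label{eq:Nmetric}
|\hat\xi+\hat\eta|^2=\min\Big\{\int_0^\ell|D_Tu|^2:\ u\in E,\ u(0)=\xi,\ u(\ell)=\eta\Big\}.
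\end{equation}
\item The map $\mu$ induces a bijection from $N/Z$ onto
\[
M_{\ell,\sigma}=\{x:\ell(x)=\ell,\ \sigma(x)\in G\sigma\}.
\]
If $x=\mu(T)$, the pair $(\sigma(x),\nu(x))$ is conjugate to $(\sigma,\nu(T))$.
\item The map $\R_{>0}\times N/Z\to M$, $(\lambda,y)\mapsto\lambda\mu(y)$, is an injective immersion.
\end{enumerate}
\end{pro}
\pf (1) For $T=P+v$ and $u\in E$ put
\[
m_i^u(T)=\la u(0),P_i(0)\ra+\int_0^\ell\Big(\la I_iD_Pu,v\ra+\la u,[v_0,v_i]+[v_j,v_k]\ra\Big).
\]
This is continuous and linear in $u$, and quadratic in $v$, with gradient $I_iD_Tu$. Paths that are constant near $\ell$ are dense in $E$. For these, the orthogonality of $\z$ and $[\sigma_i,\g]$ gives
\begin{equation}\label{eq:weak}
m_i^u(T)=\int_0^\ell\Big(-\la\dot u,T_i\ra+\la u,[T_0,T_i]+[T_j,T_k]\ra\Big).
\end{equation}
Hence $\cN$ is the zero set of $m:P+L^2\to(E_0^*)^3$.

Let $T\in\cN$. The operator $D_T$ is bounded below on $E_0$, as its first component already shows. Since $\cN$ is gauge invariant, $dm_i^u(D_Tu')=0$ for $u,u'\in E_0$. The four closed subspaces $D_TE_0$ and $I_iD_TE_0$ are therefore mutually orthogonal. Thus $m$ is a submersion along $\cN$, and $\cN$ is a closed Hilbert submanifold.

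A gauge transformation with $\gamma(0)=1$ is recovered continuously from $T_0$ and $(\gamma\cdot T)_0$ by solving a linear differential equation. So $\cK_0$ acts freely and properly, and $N$ is a manifold. Its tangent space is the orthogonal complement of the four subspaces. This space is quaternionic, and it is finite dimensional because its elements solve a first order linear system. The quotient argument of \cite{HKLR} makes $N$ hyperk\"ahler. A path of finite length in $N$ lifts horizontally to a path of the same length in the closed set $\cN$, and this lift converges. Hence $N$ is complete.

(2) The argument just given also shows that $Z$ acts freely. For $T\in\cN$, the integrand in (\ref{eq:weak}) is $-\frac{d}{dt}\la u,T_i\ra$. It follows that $\nu_i$ exists and that
\[
m_i^u=\la u(0),\mu_i\ra-\la u(\ell),\nu_i\ra .
\]
Any $\gamma\in H^1([0,\ell],G)$ maps $\cN(\ell,\sigma)$ to $\cN(\ell,\Ad_{\gamma(\ell)}\sigma)$. We claim that
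\begin{equation}\label{eq:nu}
\nu(\gamma\cdot T)=\Ad_{\gamma(\ell)}\nu(T).
\end{equation}
This is clear for constant $\gamma$, so assume that $\gamma(\ell)=1$. Near $\ell$ write $\gamma=\exp w$, where $|w|=o(\sqrt{\ell-t})$. Since $[w,\sigma_i]$ is orthogonal to $\z$, the $\z$-component of $\Ad_\gamma T_i-T_i$ is
\[
O\big(|w|^2/(\ell-t)+|w|\,|v|\big).
\]
As $v\in L^2$, this tends to zero along some sequence $t\to\ell$. This proves (\ref{eq:nu}). So $(\mu,-\nu)$ descends to an equivariant map on $N$, and the formula for the gradient of $m_i^u$ shows that it is a moment map. Equation (\ref{eq:Nmetric}) is the definition of the quotient metric.

(3) Given $T\in\cN$, let $\gamma$ be the unique path with $\gamma(0)=1$ and $(\gamma\cdot T)_0=0$. Then $\gamma\cdot T$ is the trajectory of $x=\mu(T)$, and it differs from $\Ad_{\gamma(\ell)}P$ by an element of $L^2$. Hence $\ell(x)=\ell$ and $\sigma(x)=\Ad_{\gamma(\ell)}\sigma$. The assertion about $\nu$ follows from (\ref{eq:nu}).

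Two elements of $\cN$ with the same $x$ thus differ by a gauge transformation equal to $1$ at $0$ and lying in $Z$ at $\ell$. Conversely, let $x\in M_{\ell,\sigma}$. Choose $\gamma$ with $\gamma(0)=1$ and $\Ad_{\gamma(\ell)}\sigma(x)=\sigma$. By Lemma \ref{lem:pole}, $\gamma$ takes the trajectory of $x$ into $\cN$.

(4) Injectivity follows from (3) and the identity $\ell(\lambda x)=\ell(x)/\lambda$. Let $v$ be tangent to $\cN$ at $T$, with $d\mu(v)=c\,\mu(T)$ for some $c\in\R$. After conjugating $\sigma$ we may assume that $T_0=0$. Put $u=-\int_0^tv_0\in H^1$. Then $v-D_Tu$ solves the linearization of (\ref{eq:nahm}) with initial value $c\,\mu(T)$, so
\[
v-D_Tu=c\,(T+t\dot T).
\]
Here $v\in L^2$ and $[u,T_i]=O((\ell-t)^{-1})$, whereas $|\dot T|\sim|\sigma|(\ell-t)^{-2}$. This forces $c=0$. Then $D_Tu=v\in L^2$, so $u\in E$. Since $u(0)=0$, the class of $v$ is tangent to the $Z$-orbit. \qed

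\section{The global structure and (co)adjoint orbits}

We now attach to each $x\in M$ its {\em broken trajectory} $T$. Start at time $t_0=0$ in $\g_0=\g$ and follow (\ref{eq:nahm}). Suppose that the trajectory in $\g_{n-1}$ blows up at time $t_n$. Let $\g_n\subset\g_{n-1}$ be the centralizer in $\g_{n-1}$ of its residue. Restart the flow at time $t_n$ from the limit $\nu\in\g_n\otimes\R^3$ given by Lemma \ref{lem:pole}. The dimension drops at each step, so after finitely many steps the trajectory runs for all time. Define
\begin{equation}\label{eq:A}
A_{\xi,\xi}(x)=\min_u\int_0^\infty\Big(|\dot u|^2+\sum_i|[T_i,u]|^2\Big)dt .
\end{equation}
The minimum is over locally absolutely continuous paths with $u(0)=\xi$ and $u(t)\in\g_n$ for $t\ge t_n$.

\begin{thm}\label{thm:main}
For every compact connected Lie group $G$, there is a global hyper-Lie Poisson structure on $M$ whose function is (\ref{eq:A}). It has the following properties.
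\begin{enumerate}
\item $A(\lambda x)=\lambda A(x)$ for $\lambda>0$, and $0\le A(x)\le C|x|$.
\item There is an open union of leaves $U\subset M$, with complement of measure zero, on which $A$ is smooth. Every leaf in $U$ is complete.
\item The set $S$ is a union of leaves. For semi-simple $\g$ these are the manifolds $\cM(\tau,\sigma)$. Every adjoint orbit of $\g^\C$ is the image of one of them under $pr_{12}$, which is then a symplectic diffeomorphism for $\pi_1$.
\item $A$ is continuous at every point of $S$. For semi-simple $\g$ it equals the rational function $R$ on $S\cap M_o$.
\item For $\g=\su(2)$, the function $A$ is continuous on $M$ and agrees with Xu's function on $S$.
\end{enumerate}
\end{thm}

We need one more lemma.

\begin{lem}\label{lem:null}
If $\g$ is non-abelian, $S$ has measure zero.
\end{lem}
\pf Along a trajectory in $S$ the function $|T|^2$ is convex and bounded, hence non-increasing. The flow therefore maps the intersection of $S$ with any ball about $0$ into itself. It preserves volume, since $X$ is divergence free. By Poincar\'e's theorem, almost every point of $S$ is recurrent. A recurrent point of a gradient flow is a zero of $X$, and these zeros form a proper algebraic subset of $M$. \qed

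\noindent{\bf Proof of Theorem \ref{thm:main}.} We construct the partition and the set $U$ by induction on $\dim G$. The induction hypothesis includes that both are natural under isometric isomorphisms of groups, and that $U$ is invariant under positive scalings. If $G$ is abelian, the leaves are points, $A=0$ and $U=M$. Assume now that $G$ is non-abelian.

{\em Step 1: the partition.} Theorem \ref{thm:KBK} and Lemma \ref{lem:halfline} partition $S$ into leaves on which (\ref{eq:A}) holds. This also proves (3), since $pr_{12}$ is a Poisson map.

By Lemma \ref{lem:pole}, $M-S$ is the disjoint union of the sets $M_{\ell,\sigma}$, where $\ell\in(0,\infty)$ and $\sigma$ runs through the finitely many conjugacy classes of non-zero $\su(2)$-triples. Fix one of these sets. Since $\dim Z<\dim G$, the induction hypothesis applies to the identity component of $Z$. By naturality, $Z$ permutes the resulting leaves in $\z\otimes\R^3$.

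Apply Proposition \ref{pro:reduction} with $Y=N$ and $K=Z$. It partitions $N/Z$ into hyperk\"ahler $G$-manifolds with moment map $\mu$. By Proposition \ref{pro:N}, $\mu$ is an injective immersion of $N/Z$ with image $M_{\ell,\sigma}$. The connected components of these manifolds are therefore leaves, and they partition $M_{\ell,\sigma}$. Replacing $\sigma$ by a conjugate gives the same leaves. No other choice was made, so the partition is natural.

{\em Step 2: the function $A$.} Let $x\in M_{\ell,\sigma}$. We may take $\sigma=\sigma(x)$, so that the trajectory of $x$ belongs to $\cN$. By (\ref{eq:schur}) and (\ref{eq:Nmetric}), on the leaf through $x$ we have
\[
|\hat\xi|^2=\min_{u\in E,\ u(0)=\xi}\Big(\int_0^\ell|D_Tu|^2+A^{\z}_{u(\ell),u(\ell)}(\nu(x))\Big).
\]
By induction, the last term is the least energy of a continuation of $u$ along the rest of the broken trajectory. This proves (\ref{eq:A}).

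Broken trajectories are compatible with the action of $SO(3)$ and with the scaling $T(t)\mapsto\lambda T(\lambda t)$. Hence $A$ is $SO(3)$-invariant and homogeneous, and we have a global hyper-Lie Poisson structure. For $x\ne0$ the trajectory satisfies $|T|\le2|x|$ on an interval of length $c/|x|$, with $c>0$ depending only on $\g$. A path that falls linearly from $\xi$ to $0$ on this interval gives $A(x)\le C|x|$. This proves (1).

{\em Step 3: the set $U$.} Take $\ell=1$ in Proposition \ref{pro:N}. By parts (3) and (4) of that proposition, $M-S$ is the disjoint union of the images of countably many injective immersions
\[
\R_{>0}\times N'\to M,\qquad (\lambda,y)\mapsto\lambda\mu(y),
\]
where $N'$ is a connected component of $N/Z$ for some $\sigma$. Those whose source has dimension less than $\dim M$ have images of measure zero. The others are diffeomorphisms onto open sets. Let $U$ consist of the points $\lambda\mu(y)$ of these open sets for which $\nu(y)$ lies in the set $U^{\z}$ given by induction.

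The set $U$ is open, natural, invariant under scaling, and a union of leaves. Since $Z$ acts freely, $\nu:N\to\z\otimes\R^3$ is a submersion. The preimage of the complement of $U^{\z}$ therefore has measure zero. Together with Lemma \ref{lem:null}, this shows that $M-U$ has measure zero.

Where $\nu\in U^{\z}$, the quadratic function of $\eta$ in (\ref{eq:schur}) has smooth coefficients. Its leading part is positive definite, again because $Z$ acts freely. So its minimum is smooth, and by homogeneity $A$ is smooth on $U$. The leaves in $U$ are complete by Propositions \ref{pro:reduction} and \ref{pro:N} and the induction hypothesis. This proves (2) and closes the induction.

{\em Step 4: continuity.} For $s<\ell(x)$, let $A^-_s(x)$ and $A^+_s(x)$ be the quadratic forms given by the least energy on $[0,s]$ with $u(0)=\xi$. For $A^-_s$ the value $u(s)$ is free, and for $A^+_s$ we require $u(s)=0$. Both forms are continuous on the open set $\{\ell>s\}$, and there
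\[
A^-_s\le A\le A^+_s .
\]

Suppose that $x_0\in S$, or that $\sigma(x_0)$ has zero centralizer in $\g$. Then $A(x_0)$ is the least energy on $[0,\ell(x_0))$, with no condition at the right end. By weak compactness in $H^1_{\rm loc}$, the forms $A^-_s(x_0)$ increase to $A(x_0)$ as $s\to\ell(x_0)$.

The forms $A^+_s(x_0)$ decrease to the same limit, because the minimizer $u$ can be approximated in energy by compactly supported paths. If $x_0\in S$, then $u$ is bounded, and we cut it off linearly on $[s/2,s]$. In the other case $u\in H^1$ vanishes at the pole, and we use Hardy's inequality. Hence $A$ is continuous at $x_0$. For $\su(2)$ every point falls under one of the two cases.

{\em Step 5: comparison with $R$.} Let $x\in S$, $\zeta=(0,1,\ii)$ and $u(t)=q_{p,\zeta}(T(t))$. This path is bounded. The computation leading to (\ref{eq:Rq}) gives $\dot u=-\ii[T_1,u]$, so
\[
\ddot u=\ii[[T_2,T_3],u]-[T_1,[T_1,u]].
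\]
Expanding the identity $[T_2-\ii T_3,[T_2+\ii T_3,u]]=0$ shows that this is (\ref{eq:laplace}). By Lemma \ref{lem:halfline},
\[
Aq_{p,\zeta}=-\dot u(0)=dq_{p,\zeta}(X).
\]
By $SO(3)$-invariance the same holds for every null $\zeta$. Thus $A=R$ on $S\cap M_o$.

For $\su(2)$, the remaining points of $S$ are commuting triples \cite[Proposition 5.2]{Xu}. There the trajectory is constant, and (\ref{eq:laplace}) gives $A=\big(-\sum(\ad x_i)^2\big)^{1/2}$. This is Xu's extension to the critical set. Parts (4) and (5) follow. \qed

In his introduction, Xu asked how the three Poisson structures that descend to a quotient $Y/G$ are related to hyper-Poisson structures and to reduction at a general level. Theorem \ref{thm:main} gives an answer.

\begin{cor}\label{cor:reduction}
Let $G$ act freely on a hyperk\"ahler manifold $Y$ with moment map $\mu$. As $L$ runs through the leaves of Theorem \ref{thm:main}, the spaces $Q=\mu^{-1}(-L)/G$ partition $Y/G$ into hyperk\"ahler manifolds. The leaf $\{0\}$ gives the usual quotient. For $G$-invariant functions $f,h$ on $Y$,
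\[
\{f,h\}^Q_i=\{f,h\}_i-\la\Gamma^{-1}f_j,h_k\ra+\la\Gamma^{-1}f_k,h_j\ra ,
\]
where $\Gamma_{\xi,\eta}=g(\hat\xi,\hat\eta)+A_{\xi,\eta}(-\mu)$, and $f_m\in\g$ is defined by $\la f_m,\xi\ra=df(I_m\hat\xi)$, and likewise $h_m$.
\end{cor}
\pf The first assertions are Proposition \ref{pro:reduction}, with our $G$ in the role of $K$. Along the zero level in $Y\times L$, the spaces $\hat\g$ and $I_m\hat\g$ are mutually orthogonal, and each has Gram form $\Gamma$. The gradient of $f$ is the sum of its horizontal part and $\sum_m I_m\widehat{\Gamma^{-1}f_m}$. These two parts lie in orthogonal quaternionic subspaces. Expanding $g(I_i\nabla f,\nabla h)$ gives the formula. \qed

\noindent{\bf Remark.} The generic leaves can be described more closely. Bielawski \cite{Bi1} identifies $N$ with the product of $G^\C$ and a Slodowy slice. Hence $\dim N=\sum(4J+4)$, where the sum is over the summands $W_J$ of $\g^\C$. The points with residue conjugate to $\sigma$ therefore form a set of codimension $\sum_{J>0}(2J-1)-1$. This is zero exactly when $\sigma$ spans the $\su(2)$ of a long root of a simple factor.

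The poles of a generic broken trajectory thus run through Kostant's cascade of strongly orthogonal roots. If the cascade has $\kappa$ elements and $\g$ has rank $r$, the leaves in $U$ have codimension $\kappa+3(r-\kappa)$. For $\su(2)$ they are the eight-dimensional level sets of $\ell$, of the kind studied in \cite{Dan}. In particular, $A$ and $R$ define different structures away from $S$.

\medskip
\noindent{\bf Remark.} In higher rank our function need not be continuous everywhere. Let $\sigma^+,\sigma^-$ be commuting triples spanning $\so(4)\subset\so(5)$, and let $\xi$ span the centralizer of $\sigma^++\sigma^-$. Consider $x=-\sigma^+-\lambda\sigma^-$ for $0<\lambda\le1$. At $\lambda=1$ the constant path $\xi$ is admissible in (\ref{eq:A}), so $A_{\xi,\xi}=0$. For $\lambda<1$ the first pole occurs at $t=1$ with residue $\sigma^+$, whose centralizer is orthogonal to $\xi$. Hence $A_{\xi,\xi}\ge|\xi|^2$.

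Theorem \ref{thm:nogo} rules out a differentiable global structure. We do not know whether a continuous one exists for every $\g$, nor whether the structure of Theorem \ref{thm:main} is the only global one.

\end{document}
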